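# Window Dynamics for the Broad Histogram Method at the Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two facts are proved about de Oliveira's microcanonical window dynamics for the $L\times L$ Ising model: 1) its relaxation time is polynomial in $L$ at the critical energy, and uniformly on all levels from the centre of the spectrum down to $O(L\log^2L)$ below that energy; 2) among levels of positive energy density, this range is sharp. Hence the broad histogram method, driven by this rule from any initial state, computes the critical energy and specific heat in polynomial time.

---

The broad histogram method (BHM) [1] obtains the number $g(E)$ of states with energy $E$ from the identity

$$g(E)\,\langle N_{\rm up}(E)\rangle=g(E+\Delta E)\,\langle N_{\rm dn}(E+\Delta E)\rangle .\tag{1}$$

Here $N_{\rm up}$ and $N_{\rm dn}$ count the moves which raise and lower the energy by $\Delta E$, and the brackets are uniform averages over one level. To measure them, de Oliveira [2], following Lee [3], proposed accepting every move that stays in a narrow window around $E$, and averaging on the central level only. He tested the rule at the Onsager point, and left its uniformity and its behaviour on larger lattices open.

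I consider the model of those tests. It has $n=L^2$ Ising spins on a torus, with $L$ even. The energy $H=\sum_e b_e$ counts broken bonds, $b_e$ being 1 when the spins of bond $e$ differ and 0 otherwise. It is even, and a flip changes it by $0$, $\pm2$ or $\pm4$. The window is $W=\{\sigma:|H(\sigma)-E|\le4\}$. One step picks a uniform site, and flips it if the result is in $W$.

Let $\mathcal C$ be the set of states reachable from level $E$. The transition matrix is symmetric, so the uniform law on $\mathcal C$ is stationary. The relaxation time, or inverse spectral gap, is

$$t_{\rm rel}=n\,\sup_f\frac{\sum_{\sigma\in\mathcal C}(f(\sigma)-\bar f)^2}{\mathcal D(f)},\qquad \mathcal D(f)=\sum_{\{\sigma,\sigma'\}}(f(\sigma)-f(\sigma'))^2 .\tag{2}$$

Here $\bar f$ is the mean on $\mathcal C$, and the last sum is over pairs in $\mathcal C$ differing by one flip. Reversing one sublattice turns $H$ into $2n-H$, so it is enough to treat $E\le n$. The critical energy is $E_c=(1-1/\sqrt2)\,n$.

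**How fast is the window dynamics?**

**Theorem.** *Let $E$ be even, and $L$ even and large enough.*

*(a) For every $A>0$ there is $C$ such that, if $E_c-AL\log^2L\le E\le n$, the dynamics is irreducible on $\mathcal C$ and*
$$t_{\rm rel}\le L^C .$$

*(b) For every $\varepsilon>0$ there are $c,C>0$ such that, if $\varepsilon n\le E\le E_c$,*
$$t_{\rm rel}\ge L^{-C}\exp\Big(c\,\frac{E_c-E}{L\log L}\Big).$$

Thus, for $\varepsilon n\le E\le n$, relaxation is polynomial if and only if $(E_c-E)_+=O(L\log^2L)$.

The closest earlier theorem is that of Lubetzky and Sly [4], who proved polynomial mixing of the canonical Glauber dynamics at criticality. Ganguly and Gheissari [5] recently did so at low temperature with plus boundary conditions. The bounds of [6] allow a conserved quantity, the magnetisation, but assume strong spatial mixing, which fails at criticality. None of these controls the window dynamics, because canonical trajectories wander over $L\sqrt{\log L}$ levels and only five are allowed here. I know of no earlier polynomial bound for a fixed-energy spin-flip dynamics at the critical point.

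The proof of (a) freezes the initial state on a fine grid, and then releases the frozen spins one at a time. At each stage, canonical trajectories are deformed into the window, with small blocks of the lattice serving as a heat reservoir. The path counting follows Jerrum and Sinclair [7]. The spin-by-spin release is in the spirit of the martingale method [6] and of annealing with weak Poincaré inequalities [8].

**Which known facts are needed?**

Write $\mu_\beta\propto e^{-\beta H}$, and

$$\beta_c=\log(1+\sqrt2),\qquad \xi=\big||\beta|-\beta_c\big|^{-1},\qquad \delta=(|\beta|-\beta_c)_+ .$$

Sublattice reversal reduces negative $\beta$ to positive $\beta$. Distances are in the maximum norm, $\Lambda_r$ is a box of radius $r$, and roundings are omitted. Since $\beta$ will be bounded, any prescription of boundedly many spins has probability bounded below. This settles the estimates below at bounded length scales.

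I use the standard correlation inequalities, and the coupling with the random-cluster (FK) model of parameter $1-e^{-\beta}$ [9]. The following also hold for bounded $\beta\ge0$.

**F1.** If $\beta\le\beta_c+c/r$, then under any FK boundary condition on $\Lambda_{2r}\setminus\Lambda_r$, with probability at least $c$ no open path crosses this annulus.

**F2.** If $\beta<\beta_c$ and $r\ge\xi$, the wired measure on $\Lambda_{2r}$ connects $\Lambda_\xi$ to $\partial\Lambda_r$ with probability at most $Ce^{-cr/\xi}$. For $\beta>\beta_c$ the same holds for dual paths under the free measure.

Both come from Duminil-Copin and Manolescu [10, Theorem 1.3 and Section 2], the exact correlation length being of order $\xi$ [11].

**F3.** For the central bond of $\Lambda_r$, the means of $b_e$ under free and plus boundary conditions differ by at most $C/r$.

This is [12] at $\beta_c$. The stability of the mixing rate [10] extends it to $r\le\xi$ (see also [13]). For $r>\xi$, the usual monotone coupling bounds the difference by its value at $\xi$ times the probability in F2, so it holds for all $r$.

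**F4.** In the critical plane, ${\rm Cov}(b_e,b_{e'})$ is positive and of order $d^{-2}$ for bonds at distance $d\ge1$ [14].

**F5.** The energy per site $u(\beta)$ of the plane is continuous and decreasing, with $u(\beta_c)=E_c/n$. The quantity $-u'$ is of order $\log\xi$ near $\beta_c$, and bounded elsewhere [11].

**F6** (Ding, Song and Sun [15]). In a finite Ising ferromagnet with arbitrary fields, possibly infinite at sites other than $o$ and $o'$, the difference $\langle\sigma_o\mid\sigma_{o'}=+\rangle-\langle\sigma_o\mid\sigma_{o'}=-\rangle$ is at most its value in zero field.

Constants $c,C$ may change from line to line. In Lemmas 1–3 they are absolute for $|\beta|\le2\beta_c$. Later they may depend on $A$.

**How much can frozen spins affect the others?**

In this part $\mu$ is $\mu_\beta$ with an arbitrary set of spins frozen at arbitrary values. For disjoint sets of sites $I,O$, let $\theta$ be the FK probability that they are connected, on the unfrozen torus with each set contracted to a point.

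**Lemma 1.** *The ratio $\mu(\sigma_I,\sigma_O)/\mu(\sigma_I)\mu(\sigma_O)$ lies between $1/R$ and $R$, where $R=\big(\frac{1+\theta}{1-\theta}\big)^4$.*

*Proof.* Remove frozen sites from $I$ and $O$, which only lowers $\theta$. Marginals inherit the FKG lattice condition [16]. Hence, for configurations $\alpha$ on $I$ and $\eta$ on $O$,

$$\psi(\alpha,\eta)=\log\frac{\mu(\alpha,\eta)\,\mu(-,-)}{\mu(\alpha,-)\,\mu(-,\eta)}$$

increases in both arguments. Thus $0\le\psi\le\psi(+,+)=4J$, where $J$ is the effective coupling of the two contracted spins. Add a field at the contracted $I$ that cancels its effective field. Then F6 gives $\tanh J\le\theta$.

The logarithm of any cross ratio $\mu(\alpha,\eta)\mu(\alpha',\eta')/\mu(\alpha,\eta')\mu(\alpha',\eta)$ is a sum of two values of $\psi$ minus two others, so it is at most $8J$. Any two conditional laws $\mu(\cdot\mid\eta)$ therefore agree within a factor $e^{8J}\le R$. ∎

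Two bounds on $\theta$ will be used. First, let $I$ be a rectangle or a band with sides at most $a$, at distance at least $a/10$ from $O$. Cover a layer halfway between them by $O(1+a\delta)$ boxes of radius $c\min(a,1/\delta)$. A connecting path crosses the annulus around one of them. By F1 and FKG,

$$R\le e^{C(1+a\delta)} .\tag{3}$$

Second, let $I=\Lambda_a$ and let $O$ lie outside $\Lambda_d$, with $a\le\min(d,\xi)$. Then

$$\theta\le C\Big(\frac a{\min(d,\xi)}\Big)^{c},\qquad\text{and}\qquad\theta\le Ce^{-cd/\xi}\ \text{ if }|\beta|<\beta_c .\tag{4}$$

The first bound is F1 on nested annuli. The second is F2 on $O(1+d/\xi)$ boxes covering $\partial\Lambda_{d/2}$.

**Lemma 2.** *If $r\le\min(\xi,L/4)$ and the box $\Lambda_r$ around $e$ has no frozen spin, then $|\mu(b_e)-u(\beta)/2|\le C/r$.*

*Proof.* Let $m(\eta)$ be the mean of $b_e$ in $\Lambda_{r/2}$ with boundary spins $\eta$. Griffiths' comparison inequality gives $m(\eta)-m(+)\ge0$. By F3, this function has mean at most $C/r$ in the plane. By (3), the law of $\eta$ under $\mu$ is at most $C$ times its law in the plane. So both $\mu(b_e)$ and $u/2$ lie in $[m(+),m(+)+C/r]$. ∎

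**Lemma 3.** *Suppose that $a=L$, or that $2\le a\le L/2$ and every component of unfrozen sites fits in a square of side $a$. Then the heat-bath dynamics of $\mu$ has relaxation time at most $n\,a^Ce^{Ca\delta}$.*

*Proof.* This is the recursion of [4], run with (3). Components are independent, so consider one rectangle, or the torus, with the outside frozen. Let $I$ and $O$ be the first and last quarters along its longer side. If that side is a circle, take two opposite quarters.

By Lemma 1, the maximal correlation between $\sigma_I$ and $\sigma_O$ is at most $1-1/R$. Hence

$${\rm Var}f\le R\,\mu\big[{\rm Var}(f\mid\sigma_I)+{\rm Var}(f\mid\sigma_O)\big].$$

The Poincaré constant, maximised over frozen spins, is thus at most $2R$ times that of a rectangle whose longer side is shortened by a quarter. After $O(\log a)$ steps the size is bounded. The sides met add up to $O(a)$, and (3) gives the result. ∎

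**Which temperature fits a partly frozen lattice?**

Until (a) is proved, $E$ is in its range. Fix a large constant $k$. Let $G_j$ be the union of the rows and columns numbered $\lfloor iL/2^j\rfloor$, for $0\le j\le j_*$, where $k\le L/2^{j_*}<2k$. Put $G_{-1}=\emptyset$. These grids are nested.

A *pinning* $\tau$ is any assignment of spins on a set $F$ with $G_{j-1}\subseteq F\subseteq G_j$. Put $\ell=L/2^j$ and $\ell'=\min(\ell,L/\log L)$. At most $Cn/\ell$ bonds lie at any given distance from $G_j$.

**Lemma 4.** *There is $K=K(A)$ such that, for $k$ large, every pinning admits a $\beta$ with $\mu_\beta^\tau(H)=E$ and $\delta\le K/\ell'$.*

*Proof.* At $\beta=\beta_c+K/\ell'$, Lemma 2 and F5 give, with absolute constants,

$$\mu^\tau_\beta(H)\le nu(\beta)+\frac{Cn\log\ell}{\ell}+\frac{Cn}\xi\le E_c-\frac n{\ell'}\Big(cK\log\frac{\ell'}K-C\log\ell'-CK\Big).$$

On the other hand, $E\ge E_c-2An(\log\ell')/\ell'$. Choosing $K$ large, and then $k$ large, makes the mean smaller than $E$. By symmetry, the mean at $-\beta$ exceeds $2n-E\ge E$. Continuity concludes. ∎

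Since $\ell\delta\le K\log L$, the bound of Lemma 3 is polynomial for these measures. Define

$$s=\min(\ell,\xi),\qquad\chi=\log 2s,\qquad U=L\sqrt{\chi\log L}.$$

**Lemma 5.** *If $\delta\le K/\ell'$, then $\mu=\mu^\tau_\beta$ satisfies $\mu(|H-\mu(H)|>BU)\le L^{C-B/4}$ for all $B>0$.*

*Proof.* Put $t=(\log L)/4U$. It suffices to show that the mean of $H$ moves by at most $CU$ when $\beta$ moves by at most $t$. Integration then gives $\mu(e^{\pm t(H-\mu(H))})\le L^C$, and Markov's inequality applies. We have $ts\le1/4$, so $s$ changes by a bounded factor on this interval. As $tn\chi=U/4$, a variance bound $Cn\chi$ on the interval would be enough.

Take bonds $e,e'$ at distance between $d$ and $2d$, with $d$ a power of 2. They are independent unless $d\le C\ell$. Put $\bar d=\min(d,s)/10$. Let $a_e$ be the smaller of $\bar d$ and the distance from $e$ to $G_j$, but at least 1.

Replace each bond variable by its conditional mean given the spins outside its box of radius $a_e$ or $a_{e'}$. The covariance is unchanged. By Lemma 2 the new variables oscillate by at most $C/a_e$ and $C/a_{e'}$. Lemma 1 and (4), applied around the smaller box, give

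$$|{\rm Cov}(b_e,b_{e'})|\le Cw_ew_{e'},\qquad w_e=a_e^{-1}(a_e/\bar d)^c,$$

with a further factor $e^{-cd/s}$ when $|\beta|<\beta_c$.

Now $\sum_ew_e\le Cn/\bar d$, and the sum of $w_{e'}$ within distance $2d$ of $e$ is at most $Cd^2/\bar d$. So scale $d$ contributes at most $Cn(d/\bar d)^2$ to the variance. The scales $d\le s$ give $Cn\chi$ in all. The larger scales give $Cn$ if $|\beta|<\beta_c$, by the exponential factor. They also give $Cn$ if $|\beta|\ge\beta_c$ and $\ell=\ell'$, since then $s\ge\ell/K$.

In the remaining case $s\ge L/(K\log L)$, so $U\ge cL\log L$ and $t\le C/L$. By Lemma 2 and F5, each bond farther than $s/10$ from $G_j$ changes its mean by at most $C/s+C(\log L)/L$. These bonds contribute $CU$.

For the other bonds, $\sum w_e\le Cn/\ell$ at the scales $d>s$. The covariance of their total with $H$ is therefore at most $Cn\chi+C(n/\ell)\ell^2/s\le Cn\log L$ in absolute value. Multiplying by $t$ gives $CU$ again. ∎

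The reservoir will need a heat capacity with the same logarithm.

**Lemma 6.** *In an $r\times r$ square with any boundary spins and $2\le r\le\max(2,\xi^{1/3})$, the energy has variance at least $cr^2\log r$. In a domino of two sites it has variance at least $c$.*

*Proof.* The energy is never constant in two adjacent spins, which settles dominoes and bounded $r$. Otherwise, replacing $\beta$ by $\beta_c$ changes all probabilities, and hence the variance, by bounded factors.

Let $Q$ be the concentric square of side $r/3$, and $X$ the energy of the bonds touching $Q$. The variance is at least the mean of ${\rm Var}(X\mid\sigma_{Q^c})$. By (3), that mean is at least $cv$, where $v$ is the same mean in the critical plane.

Work now in the plane. Let $Y$ be the energy in the concentric square of side $r/9$, and $\bar Y$ its conditional mean given $\sigma_{Q^c}$. By F4, the variances of $X$ and $Y$ and their covariance are all of order $r^2\log r$. By Lemma 2, $\bar Y$ oscillates by at most $Cr$. The mean conditional covariance of $X$ and $Y$ is thus

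$${\rm Cov}(X,Y)-{\rm Cov}(X,\bar Y)\ge cr^2\log r-Cr^2\sqrt{\log r}.$$

It is also at most $\sqrt{v\,{\rm Var}\,Y}$. Hence $v\ge cr^2\log r$. ∎

**How can a path be kept inside the window?**

Call *frame* a graph in which every cycle is a sum of 4-cycles modulo 2, and whose vertices are labelled by states, neighbouring labels differing in at most one spin. Products of paths have this cycle property. The next statement is a discrete form of Alexander's lemma, proved by a cycle-space argument like Timár's [17].

**Lemma 7.** *Suppose two vertices of a frame are joined by a path $P_-$ with $H\le E+4$, and by a path $P_+$ with $H\ge E-4$. Then they are joined by a path labelled in $W$.*

*Proof.* Write $P_-+P_+=S_1+S_2$ modulo 2, where $S_1$ is a sum of 4-cycles having a vertex above the window, and $S_2$ is a sum of 4-cycles having none. Energies on a 4-cycle differ by at most 8, so $S_1$ has no vertex below the window. The edge set $P_++S_1=P_-+S_2$ therefore has no vertex below the window and none above it. Its only vertices of odd degree are the two given ones, so it connects them. ∎

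Fix a pinning $\tau$, and let $\mu=\mu^\tau_\beta$ be given by Lemma 4. By Lemma 3 there is $T\le L^C$ such that the heat-bath kernel satisfies $P^T(x,y)\ge\mu(y)/2$ for all $x,y$. A *bridge* is a $T$-step trajectory conditioned on its ends. If the ends are independent samples of $\mu$, its law is at most twice that of a stationary trajectory. The same holds inside any square of side at most $\ell$.

Put $r=\max(2,\lfloor s^{1/3}\rfloor)$. Place dominoes and $r\times r$ squares, called *units*, off $G_j$ and at mutual distances at least 3, leaving half of each grid cell empty. Form two families, each with at least $cn$ dominoes and $cn/r^2$ squares.

Given a state $z$, let $\mu_i$ be the law of unit $i$ conditioned on its surroundings. Let $X_i$ be the energy of the bonds touching it, and $v_i$ its variance under $\mu_i$.

A *pass with target $h$* over a set of units is defined as follows. Put $V=\sum v_i$ and $\lambda=2h/V$. For each unit in turn, draw a fresh sample of $\mu_i$, of energy $X_i'$, and accept it with probability $\lambda(X_i-X_i')_+$. Move to an accepted sample by at most two flips for a domino, and by a bridge for a square. Idle steps make the duration of each turn deterministic.

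Fix a constant $B\ge1$. The *lower arm* of a family starts at $z$. It makes a pass over the dominoes with target $L$, and then one over the squares with target $BU$. The *upper arm* does the same with $(X_i'-X_i)_+$. Together they form a path of polynomial length with root $z$, the *ladder* of the family.

By Lemma 6, $V\ge cn$ for dominoes and $V\ge cn\chi$ for squares. Thus, for large $L$,

$$\lambda^2V\le CB^2\log L,\qquad\lambda|X_i-X_i'|\le4\lambda r^2\le1.\tag{5}$$

The two ladders are drawn independently. They can be followed simultaneously, and their energy changes add.

**Lemma 8.** *Let $z$ have law $\mu$.*

*(i) Except with probability $Ce^{-cL^{1/3}}$, each lower arm ends at energy at most $H(z)-BU$ and never exceeds $H(z)+4$. The symmetric statement holds for upper arms.*

*(ii) The state at any fixed pair of positions on the two ladders has a density $\rho$ relative to $\mu$ with $\mu(\rho^2)\le L^{C(B)}$.*

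*Proof.* Condition on all spins outside the units, which makes the units independent.

The drop in energy at unit $i$ lies in $[0,4r^2]$. Its mean is $\lambda\,\mathbb E(X_i-X_i')_+^2=\lambda v_i$, so the total drop in a pass has mean $2h$. By Chernoff's bound it falls short of $h$ with probability at most $e^{-ch/r^2}\le e^{-cL^{1/3}}$.

A domino move has at most one intermediate state, which costs at most 4. When the squares are moved, the energy has already dropped by $L\ge4r^2$. This proves (i).

After its turn, unit $i$ has density $1\mp\lambda(X_i-\mu_i(X_i))$ relative to $\mu_i$, with second moment $1+\lambda^2v_i$. Before its turn the density is 1, and during its turn it is bounded. Multiplying over units and using (5) gives (ii). ∎

**Lemma 9.** *There is $C_0$ such that $\mu(\mathcal A,\,H=E)\ge L^{-C_0}$ whenever $\mathcal A$ prescribes one unfrozen spin, and possibly its unfrozen neighbours.*

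*Proof.* One of the families contains none of these sites. Choose another site $w$ in the empty part of a cell, and add to $\mathcal A$ the condition that $w$ and its neighbours are plus.

For $B$ large, with probability at least $c$, we have $z\in\mathcal A$, $|H(z)-E|\le BU$ and Lemma 8(i). The ladder of that family then stays in $\mathcal A$ and visits level $E$ or $E-2$. Some fixed position does so with probability at least $L^{-C}$.

Lemma 8(ii) and Cauchy–Schwarz give $\mu(\mathcal A,\,H\in\{E-2,E\})\ge L^{-C}$. Flipping $w$ takes level $E-2$ to level $E$ injectively, with a bounded change of weight. ∎

Let $\pi^\tau$ be uniform on the $g^\tau$ states of level $E$ that agree with $\tau$. Let $\mathcal D^\tau$ be the part of $\mathcal D$ coming from states that agree with $\tau$. Draw $x,y$ independently from $\pi^\tau$.

Suppose that, on an event $\mathcal S$, they are joined by flips inside $W\cap\mathcal X$. Here $\mathcal X$ is a random set of states agreeing with $\tau$, such that

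$$|\mathcal X|\le L^C,\qquad\mathbb P(\mathcal S,\ \sigma\in\mathcal X)\le L^C\mu(\sigma)\quad\text{for all }\sigma .\tag{6}$$

On $W$ we have $\mu(\sigma)\le C/g^\tau$. Cauchy–Schwarz along the path then yields

$$\mathbb E\big[(f(x)-f(y))^2;\,\mathcal S\big]\le L^{C}\,\mathcal D^\tau(f)/g^\tau .\tag{7}$$

**Lemma 10.** *For every $m$, (7) holds with $C=C(m)$ for an event $\mathcal S$ of probability at least $1-L^{-m}$. The event depends on $x$, $y$ and auxiliary randomness, but not on $f$.*

*Proof.* Take a bridge $z_0=x,\dots,z_T=y$, and attach two ladders to each $z_t$. Redraw a ladder only when the bridge flips a spin in or next to one of its units. At least one ladder is kept at each step.

Form one layer for each $t$, the product of its two ladders. Join layers $t$ and $t+1$ by one edge at each position of a kept ladder, the other ladder being at its root. This graph is a frame. Indeed, a cycle uses an even number of edges between two given layers, and the 4-cycles along the kept ladder cancel them.

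By Lemma 9, the law of $(z_t)$ is at most $2L^{2C_0}$ times that of a stationary trajectory. Under the stationary law, Lemmas 5 and 8 apply at each $t$. Let $\mathcal S$ require that:

- $|H(z_t)-E|\le BU$ for all $t$;
- all ladders satisfy Lemma 8(i);
- at each vertex of the frame, the density $\rho$ of Lemma 8(ii), evaluated at the label, is at most $M$.

Under the stationary law, the last condition fails at a given vertex with probability at most $\mu(\rho^2)/M$. Choose $B$ large, and then $M$ a large power of $L$. A union bound gives $\mathbb P(\mathcal S)\ge1-L^{-m}$, and the set of labels satisfies (6).

On $\mathcal S$, build $P_-$ as follows. From $x$, descend the lower arm of the kept ladder, and move through the layers at its end. When the other ladder is needed, first descend its lower arm, and then return to the root of the first. In the last layer, return to $y$. The energy never exceeds $E+4$. The upper arms give $P_+$, and Lemma 7 applies. ∎

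**What if the initial state is atypical?**

The spectral gap concerns every state, so the first stage must have no exceptions. Call *cells* the rectangles left by the finest grid $G_{j_*}$. Their sides lie between $k-1$ and $2k$. The next proof uses the growth and erosion of rectangles familiar from [18].

**Lemma 11.** *For $k$ large, any state with $H\ge0.28\,n$ can be lowered in energy by flips inside one cell, without rising more than 4 above its initial energy.*

*Proof.* Suppose a cell $Q$ admits no such lowering. Repeatedly flip minus spins of $Q$ that have at least two plus neighbours. These flips cannot raise the energy, so they leave it unchanged. At the end, the plus clusters in $Q$ are rectangles.

A rectangle touching at most one side of $Q$ has an outer row or column with minus spins along it and at both ends. Flipping that line from end to end never raises the energy, and the last flip lowers it. Hence every rectangle either contains a corner of $Q$, or is a band across $Q$ containing no corner. There are at most four of the first kind, and the bands are parallel.

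Suppose a band, or the gap between consecutive bands, has width $w\le3$. Cut it by flipping adjacent transverse lines. The first line raises the energy by $2w-2\le4$, without overshoot. Each later line lowers it by 2, with no rise. After four lines the energy is lower than at the start, a contradiction.

All widths are therefore at least 4, and at most $|Q|/4+Ck$ bonds touching $Q$ are broken. If this held in every cell, we would have $H\le n/4+Cn/k<0.28\,n$. ∎

By sublattice reversal, states with $H\le1.72\,n$ can be raised in the same way.

**Lemma 12.** *For pinnings on $G_{j_*}$, (7) holds with $\mathcal S$ the sure event.*

*Proof.* Iterate Lemma 11 to lower $x,y$ to states $x',y'$ of energy at most $E-20k^2$. Raise them likewise to at least $E+20k^2$. The union $Z$ of the cells used has bounded size.

Number the unfrozen sites $1,\dots,N$, cell by cell. Given three pointers in $\{0,\dots,N\}$, the *hybrid* of $x,y$ takes at site $i$ the value $y_i$ if an odd number of pointers are at least $i$, and $x_i$ otherwise. Take the frame $\{0,\dots,N\}^3\times\{0,1\}^Z$, labelled by the hybrid with the marked spins of $Z$ reversed. The states $x$ and $y$ sit at pointers $(0,0,0)$ and $(0,N,0)$, with no marks.

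A pointer path for the hybrids of $x',y'$ can be followed in this frame, with at most one extra flip in $Z$ per move. Let $q$ be a cell boundary at which the partial sum of the cell energy differences, $y'$ minus $x'$, is largest. Go from $x$ to $x'$, then move the pointers as

$$(0,0,0)\to(q,q,0)\to(q,N,0)\to(q,N,q)\to(0,N,0),$$

and finally go from $y'$ to $y$.

In the first and last pointer stages, two pointers move alternately, and the hybrid stays within one flip of $x'$ or $y'$. In the middle stages the cells are converted in cyclic order from $q$. By the choice of $q$, the energy at cell boundaries is at most $\max(H(x'),H(y'))$. Between them it rises by less than $20k^2$. This gives $P_-$. The raised states give $P_+$, and Lemma 7 applies.

Every label is within a bounded number of flips of a hybrid whose pointers are at cell boundaries. If $x,y$ were independent samples of $\mu$, each such hybrid would have law $\mu$, because the cells are independent. By Lemma 9, conditioning on level $E$ costs at most $L^{2C_0}$. So (6) holds. ∎

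Now release the spins. Take sets $G_{j_*}=F_1\supset F_2\supset\dots\supset F_p=\emptyset$, which lose one site at a time and pass through all the grids. Let $x_0$ be uniform on level $E$, and let $\tau_i$ be its restriction to $F_i$. Given $x_0$, draw the $x_i$ independently from $\pi^{\tau_i}$.

Conditionally on $\tau_i$, the states $x_{i-1},x_i$ are independent with law $\pi^{\tau_i}$. Let $\mathcal S_i$ be the event for this pair given by Lemma 12 if $i=1$, and by Lemma 10 with $m=C_0+3$ otherwise. A pinning $\tau$ on $F_i$ occurs with probability $g^\tau/g(E)$. Averaging (7) gives

$$\mathbb E\big[(f(x_{i-1})-f(x_i))^2;\,\mathcal S_i\big]\le L^C\,\mathcal D(f)/g(E).\tag{8}$$

For $i\ge2$, Lemma 9 gives $\pi^{\tau_{i-1}}\le L^{C_0}\pi^{\tau_i}$. Hence, for **every** $x_0$, all the $\mathcal S_i$ occur with conditional probability at least $1-nL^{-3}\ge3/4$.

Let $f_0$ be a median of $f$ on level $E$. The state $x_p$ is uniform and independent of $x_0$. So, with conditional probability at least $1/4$, all the $\mathcal S_i$ occur and $|f(x_0)-f(x_p)|\ge|f(x_0)-f_0|$. Telescoping and (8) yield

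$$\sum_{H(x)=E}(f(x)-f_0)^2\le L^C\,\mathcal D(f).\tag{9}$$

Only the four side levels remain.

**Lemma 13.** *Every state of $\mathcal C$ reaches level $E$ inside $W$ by flipping a bounded number of straight segments, each from one end to the other.*

*Proof.* The argument uses only $0.28\,n\le H\le1.72\,n$, so by symmetry take $H>E$. In each of the following cases, stop as soon as the energy falls below its initial value.

*Some rows are constant and others are not* (or likewise for columns). Take a nonconstant row next to a constant one. In it, flip a maximal interval of the opposite sign. No flip raises the energy, and the last lowers it.

*No row or column is constant.* We may assume that at least $n/8$ vertical bonds are broken. Then some maximal vertical run has length $w\le8$. Say it is plus, in rows $1,\dots,w$ of column 0. Take the maximal interval around column 0 on which row $w$ is plus and row $w+1$ is minus.

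If row $w$ is plus just beyond both ends, so is row $w+1$. Flipping the interval in row $w+1$ then lowers the energy, with no rise. Otherwise flip row $w$, from an end next to a minus spin up to column 0. This shortens the run with no rise. Repeat; when $w=1$, the last flip lowers the energy.

*The state consists of straight stripes.* Some stripe has width at most 4. If one has width 1, two adjacent flips in it change the energy by $0$ and $-2$. Otherwise every flip raises the energy, so membership of $\mathcal C$ forces $H=E+2$. Narrow the stripe to width 1 by flipping whole lines, each at a temporary cost of 2.

After at most two descents we reach level $E$, unless a flip at some site $v$ jumps from $E+2$ to $E-2$. In that case, before flipping $v$, examine the sites at distance at least 3 from it. If one has energy change $-2$, flip it. If one has $+2$, flip $v$ and then that site. Failing both, flip one with change $0$, which gives a neighbour the change $\pm2$. The changes cannot all be $\pm4$, since then $H=O(1)$ or $H=2n-O(1)$. ∎

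These paths have length $O(L)$. A state on one of them determines its starting point up to $L^C$ choices of segments. Cauchy–Schwarz therefore extends (9) to a sum over all of $\mathcal C$. By (2), this proves part (a). It also shows that $|\mathcal C|\le L^Cg(E)$.

**Why can the range not be extended?**

Let $\varepsilon n\le E\le E_c$, and choose $\beta>0$ with $\mu_\beta(H)=E$ on the unfrozen torus. The entropy is at most $n\log2$, so $\beta\le1/\varepsilon$. Constants now depend on $\varepsilon$.

Comparison of FK boundary conditions and F3 give $|E-nu(\beta)|\le CL$. They also give $|{\rm Cov}(b_e,b_{e'})|\le C/d^2$ at distance $d$, so ${\rm Var}\,H\le Cn\log L$. Repeat the proof of Lemma 9, using Chebyshev's inequality and ladders of dominoes only, with target $CL\sqrt{\log L}$. It gives $\mu_\beta(H=E)\ge L^{-C}$.

If $\delta\le1/L$, then F5 gives $E_c-E\le CL\log L$, and (b) is trivial. Otherwise F5 gives

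$$E_c-E\le Cn\,\delta\log L.\tag{10}$$

Let $f=\pm1$ on states containing both a horizontal and a vertical winding cycle of sign $\pm$, and $f=0$ elsewhere. This is well defined because such cycles must meet. Both $H$ and $\mathcal C$ are invariant under global spin reversal, so $\bar f=0$.

By F2, except with probability $Cne^{-cL\delta}$, no dual FK cluster has diameter $L/8$ or more. There are then two disjoint open winding cycles in each direction, all in one cluster. For the corresponding spin state, $f\ne0$ and no single flip changes $f$.

Weights in $W$ differ by bounded factors, and $\mu_\beta(H=E)\ge L^{-C}$. So the other states form a fraction at most $\kappa=L^Ce^{-cL\delta}$ of $\mathcal C$. Then $\mathcal D(f)\le4n\kappa|\mathcal C|$, and (2) gives $t_{\rm rel}\ge(1-\kappa)/4\kappa$. Together with (10) and the trivial bound $t_{\rm rel}\ge1/2$, this proves part (b). ∎

**What follows for the broad histogram method?**

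**Corollary.** *Take $\Delta E=2$, $E$ as in (a), and $0<\epsilon,\eta<1$. From any initial state on level $E$, a run of $L^C\epsilon^{-2}\log(2/\eta)$ attempted flips gives $\langle N_{\rm up}(E)\rangle$ and $\langle N_{\rm dn}(E)\rangle$ within relative error $\epsilon$, with probability at least $1-\eta$.*

*Proof.* The estimates are ratios of time averages of the functions $1_{H=E}$, $1_{H=E}N_{\rm up}/n$ and $1_{H=E}N_{\rm dn}/n$. Their stationary means are at least $L^{-C}$, by Lemma 9 and $|\mathcal C|\le L^Cg(E)$.

For a stationary reversible chain, the average of a $[0,1]$-valued function over $t$ steps errs by more than $\zeta$ with probability at most $2\exp(-t\zeta^2/\max(1,t_{\rm rel}))$ [19]. Fixing the initial state multiplies this by at most $2^n$. Take $\zeta=\epsilon L^{-C}$. ∎

Equation (1) then gives all ratios $g(E')/g(E)$ in this range in polynomial time. At $\beta_c$, by Lemmas 2 and 5, the levels farther than $L\log^2L$ from $E_c$ carry less weight than any inverse power of $L$. So the energy and specific heat at the Onsager temperature, the quantities tabulated in [2], are obtained in polynomial time to any accuracy $L^{-m}$.

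To conclude, the window rule samples the critical levels uniformly and at polynomial cost, and its relaxation stops being polynomial beyond depth $O(L\log^2L)$ in the ordered phase. The exponent $C$ is not explicit, so the proof does not identify the dynamic critical exponent. The slow mode found in (b) is odd under spin reversal, and does not decide how fast even quantities such as $N_{\rm up}$ converge in the ordered phase.
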